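\documentclass[oneside]{article}
\usepackage[paper=letterpaper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem*{definition*}{Definition}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{Network Flow Interdiction Beyond Planar Graphs:\\ A Dichotomy at Apex Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In network flow interdiction, arcs and vertices are removed within a budget so as to minimize the maximum flow. Zenklusen gave a pseudo-polynomial algorithm for planar networks with one source and one sink. He left open the cases of bounded genus, of bounded crossing number and of planar networks with many terminals. We give a pseudo-polynomial algorithm and a fully polynomial approximation scheme for directed networks that exclude any fixed apex graph as a minor, with vertex removals and vertex capacities. We also show that planar interdiction with many terminals is W[1]-hard with the budget as parameter, even for unit costs and polynomially bounded numbers. Together these results give a dichotomy. Call the closure of a network the graph obtained by adding one vertex adjacent to all terminals. Unless $\mathrm{FPT}=\mathrm{W[1]}$, interdiction on the networks whose closures lie in a given minor-closed class is pseudo-polynomial if and only if the class omits an apex graph. Finally, we extend Zenklusen's result on the security of balanced networks to all apex-minor-free classes, and we show that vertex capacities make this problem hard already in the plane.
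\end{abstract}

\section{Introduction}

The \emph{network flow interdiction} problem asks for a set of arcs and vertices, of total cost at most a budget $B$, whose removal leaves the smallest possible maximum flow. With unit costs and only arc removals it is the problem of finding the \emph{most vital arcs}. The \emph{network flow security} problem asks whether the budget suffices to lower the maximum flow at all.

Interdiction is strongly NP-hard in general and weakly NP-hard on two vertices \cite{phillips,wood}, and it appears hard to approximate \cite{cz}. It is therefore natural to ask which networks admit a pseudo-polynomial algorithm. Phillips \cite{phillips} found one for arc removals in planar networks with one source and one sink. Zenklusen \cite{zenklusen} extended it to directed planar networks with vertex removals and vertex capacities. He also solved the security problem on planar networks with many terminals in which supply and demand are balanced. He asked about bounded genus, bounded crossing number, and general interdiction on planar networks with many terminals.

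The closest later result that we know is due to Drange, Fomin, Golovach and Sagunov \cite{dfgs}. They find the most vital edges of an \emph{undirected} graph of bounded genus with polynomially bounded capacities, using generating functions of cuts. Their theorem does not cover directed arcs or vertex removals, though its dependence on the genus is better than ours. Multiobjective $s$-$t$ cuts in graphs of bounded treewidth are treated in \cite{krs}, and other planar interdiction problems in \cite{ps}.

An \emph{apex graph} is a graph that can be made planar by deleting at most one vertex. In this work we solve directed $s$-$t$ interdiction, with vertex removals and vertex capacities, in pseudo-polynomial time on every class of graphs that excludes an apex graph as a minor (Theorem~\ref{thm:main}). Such classes include those of bounded genus, bounded crossing number and bounded treewidth. For many terminals we show that the most vital arcs problem is W[1]-hard on planar networks (Theorem~\ref{thm:hard}). Unless $\mathrm{FPT}=\mathrm{W[1]}$, this answers Zenklusen's last question in the negative. It also shows that excluding an apex minor is exactly the right condition once the terminals are joined to a common vertex (Theorem~\ref{thm:dichotomy}). The balanced security problem remains pseudo-polynomial on apex-minor-free networks, wherever the terminals lie, but only in the absence of vertex capacities (Theorems~\ref{thm:security} and~\ref{thm:sechard}).

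The planar algorithms relax a dual circuit to a closed walk. We relax a cut to a multiset of arcs on which every circulation sums to zero, and we assemble such multisets by dynamic programming. On surfaces this is the method of integer homology, used for flows by Chambers, Erickson and Nayyeri \cite{cen} and for edge expansion by Patel \cite{patel}. Enumerating polynomially many homology classes goes back to Schrijver \cite{schrijver}. Our main task is to keep the number of classes polynomial in the presence of removed vertices, vortices, apices and clique-sums. For this we use the structure theorem of Dvo\v{r}\'ak and Thomas \cite{dt} and a variant of the argument by which Eppstein \cite{eppstein} bounds treewidth by diameter.

Section~\ref{sec:def} fixes the notation, and Section~\ref{sec:complexity} proves the hardness result. Section~\ref{sec:dp} gives the dynamic program, assuming a suitable list of states. Section~\ref{sec:lists} constructs the list and proves the main theorems. Section~\ref{sec:security} treats network flow security.

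\section{Definitions and Notations}\label{sec:def}

A \emph{network} $N$ is a loopless directed graph $(V,E)$, possibly with parallel arcs. Its vertices and arcs are its \emph{elements}, and $n=|V|+|E|$. Each element $r$ has a capacity $u(r)\in\{0,1,\dots\}\cup\{\infty\}$ and a cost $c(r)\in\{1,2,\dots\}\cup\{\infty\}$. Arc capacities are finite, and the capacity of a vertex bounds the flow through it. An element of infinite cost is \emph{unremovable}. We write $G$ for the underlying simple undirected graph, and we call $N$ planar or $F$-minor-free if $G$ is.

An \emph{$s$-$t$ network} has a source $s$ and a sink $t\ne s$, both of infinite capacity and cost. We denote the value of a maximum flow by $\nu(N)$ and set
\[
\nu_B(N)=\min\{\nu(N-R)\mid R\subseteq V\cup E,\ c(R)\le B\}.
\]
The interdiction problem asks for a set $R$ that attains this minimum.

A network with \emph{many terminals} has instead a function $d:V\to\mathbb{Z}$. A vertex with $d(v)<0$ is a source with supply $-d(v)$, and one with $d(v)>0$ is a sink with demand $d(v)$. Its flows are those of the $s$-$t$ network obtained by adding unremovable arcs of capacity $|d(v)|$ from a new vertex $s$ to each source $v$ and from each sink $v$ to a new vertex $t$. Its \emph{closure} is the graph $G$ together with one new vertex adjacent to all sources and sinks. A flow is \emph{saturating} if it meets all demands. The network is \emph{balanced} if $d(V)=0$, a saturating flow exists, and the terminals have infinite capacity and cost.

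The \emph{adhesion sets} of a node in a tree decomposition are the intersections of its bag with the neighboring bags. Surfaces need not be orientable, and genus always means Euler genus. A \emph{triangulation} is a connected loopless graph embedded in a surface so that each face is a disk bounded by three edges. We write $[m]=\{1,\dots,m\}$. Running times count arithmetic operations on numbers of polynomial length.

\section{Complexity}\label{sec:complexity}

\subsection{Previous results}

We consider two decision problems.

\begin{problem}[Interdiction]\label{prob:int}
Given a network $N$ and integers $B$ and $K$, is $\nu_B(N)\le K$?
\end{problem}

\begin{problem}[Balanced security]\label{prob:sec}
Given a balanced network $N$ and an integer $B$, is there a set $R$ with $c(R)\le B$ such that $N-R$ has no saturating flow?
\end{problem}

Zenklusen \cite{zenklusen} reduced the planar $k$-densest subgraph problem to Problem~\ref{prob:int} on planar networks with many terminals. We start from a different problem.

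\begin{problem}[Grid constraints]\label{prob:grid}
Given a function $h_{vw}:[m]^2\to\{0,1\}$ for each edge $vw$ of the $k\times k$ grid, where $k,m\ge2$, are there values $x_v\in[m]$ with $h_{vw}(x_v,x_w)=0$ for all edges?
\end{problem}

Problem~\ref{prob:grid} contains \textsc{Grid Tiling}. Hence it is W[1]-hard with parameter $k$, and under the Exponential Time Hypothesis (ETH) it cannot be solved in time $f(k)m^{o(k)}$ for any computable $f$ \cite[Chapter~14]{cygan}.

\subsection{Planar networks with many terminals}

\begin{theorem}\label{thm:hard}
Problem~\ref{prob:int} is W[1]-hard with parameter $B$ on planar networks with many terminals. This holds even if all arcs have cost one, all vertices have infinite capacity and cost, and all finite numbers are bounded by a polynomial in $n$. Under ETH, these instances cannot be solved in time $f(B)\,n^{o(\sqrt{\log B})}$ for any computable $f$.
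\end{theorem}

\begin{proof}
We reduce from Problem~\ref{prob:grid} in three steps. Write $\bar x=m+1-x$. A function $\mu:[m]^2\to\mathbb{Z}$ is \emph{Monge} if for all $i,j<m$
\[
\delta_\mu(i,j):=\mu(i+1,j)+\mu(i,j+1)-\mu(i,j)-\mu(i+1,j+1)\ge0 .
\]
We use the classical identity (see \cite{monge})
\begin{equation}\label{eq:monge}
\sum_{i<x,\ j<y}\delta_\mu(i,j)=\mu(x,1)+\mu(1,y)-\mu(1,1)-\mu(x,y).
\end{equation}

\emph{Step 1: Monge costs at corners.} Replace each grid edge $vw$ by two paths $v,a,w$ and $v,b,b',w$ with new inner vertices. This gives a plane graph $P$ with $q=10k(k-1)$ edges. Put $m$ \emph{tokens} in a row along each edge of $P$. A token in position $x$ as seen from one end of its edge is in position $\bar x$ as seen from the other. A \emph{placement} chooses one token on every edge.

A \emph{corner} is an angle between two consecutive edges at a vertex of $P$. We give each corner a cost $\mu(x,y)$, where $x$ and $y$ are the positions of the two chosen tokens as seen from that vertex.
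\begin{itemize}
\item Every corner at a grid vertex or at a vertex $b$ has cost $2m^2q\,|x-y|$.
\item One corner at $a$ has cost $h_{vw}(\bar x,\bar y)-2\bar x\bar y$, where $x$ refers to $va$ and $y$ to $aw$.
\item One corner at $b'$ has cost $2x\bar y$, where $x$ refers to $bb'$ and $y$ to $b'w$.
\end{itemize}
The remaining corners have cost zero. All these functions are Monge. For the second one, note that $h_{vw}$ contributes at least $-2$ to each $\delta_\mu(i,j)$ and the product contributes $2$.

If some corner of the first kind has nonzero cost, then the total cost is positive. Otherwise each grid vertex $v$ sees the same position $x_v$ on all its edges. Then $a$ sees $(\bar x_v,\bar x_w)$ and $b'$ sees $(x_v,\bar x_w)$, so their two costs sum to $h_{vw}(x_v,x_w)$. Every assignment arises in this way. Hence the instance is satisfiable if and only if some placement has cost at most zero.

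\emph{Step 2: Costs as reachable demand.} On each side of each edge of $P$, draw a triangular grid. Its vertices are the intervals $[i,j]$ with $1\le i\le j\le m$, and its arcs go from $[i,j]$ to $[i-1,j]$ and to $[i,j+1]$, where these exist. The vertices $[j,j]$ are the tokens and are shared by the two sides. For an end $v$ of the edge, \emph{port $i$ at $v$} is the interval of the $i$ tokens nearest to $v$. The token in position $x$ from $v$ reaches this port if and only if $i\ge x$.

In each corner, formed by edges $e,e'$ at $v$, draw a square grid on $[m]^2$ with arcs from $(i,j)$ to $(i+1,j)$ and to $(i,j+1)$. Using the two triangular grids that face the corner, add arcs from port $i$ of $e$ at $v$ to $(i,1)$ and from port $j$ of $e'$ at $v$ to $(1,j)$. The ports at $v$ lie in order along one side of a triangular grid, and each such side serves one corner. The drawing is therefore planar, with $(1,1)$ drawn next to $v$. No arc enters a token and no arc leaves a square grid. So a placement with positions $x,y$ at this corner fails to reach $(i,j)$ exactly when $i<x$ and $j<y$.

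Attach to $(i,j)$, for $i,j<m$, an arc to a new sink of demand $\delta_\mu(i,j)$. Attach in the same way a sink of demand $\mu(x,1)+L$ to the token of $e$ in position $x$, and one of demand $\mu(1,y)+L$ to the token of $e'$ in position $y$, for all $x$ and $y$. Here $L$ bounds the absolute values of all corner costs, and sinks of demand zero are omitted. Call all these sinks \emph{small}. By \eqref{eq:monge}, the total demand of the small sinks reached by a placement is its cost plus a known constant $K_0$. Let $\Lambda$ be one more than the maximum of $|K_0|$ and the total demand of all small sinks.

\emph{Step 3: Choosing tokens by interdiction.} Number the edges of $P$ from $0$ to $q-1$. Give the tokens of edge $i$ the weight $\omega_i=q2^q+2^i$, and set $B=\sum_i\omega_i$. A set $Z$ of tokens has weight exactly $B$ if and only if it is a placement. Indeed, the terms $q2^q$ force $|Z|=q$, and the only way to write $2^q-1$ as a sum of $q$ powers of two is its binary expansion.

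Make each token of weight $\omega$ a source with supply $\Lambda\omega$, and join it by $\omega$ parallel arcs to a private sink with demand $\Lambda\omega$. Replace every other arc by $B+1$ parallel copies. All arcs get cost one and capacity $\Lambda mB$, which is the total supply.

Let $R$ consist of at most $B$ arcs, and let $Z$ be the set of tokens that lose all arcs to their private sinks. Then $\omega(Z)\le B$, and every such $Z$ arises from some $R$. The tokens outside $Z$ can send their whole supply to their private sinks. The tokens in $Z$ can serve all small sinks that they reach, and no others. Thus
\[
\nu(N-R)=\Lambda\,(mB-\omega(Z))+(\text{demand of the small sinks reached from }Z).
\]
This is at most $K:=\Lambda(m-1)B+K_0$ if and only if $Z$ is a placement of cost at most zero.

The network has size $2^{O(k^2)}m^{O(1)}$, its numbers are polynomial in its size, and $\log B=\Theta(k^2)$. Both claims follow.
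\end{proof}

\section{Circulations and a pseudo-polynomial dynamic program}\label{sec:dp}

\subsection{Signatures}

Let $D$ be the usual split digraph of $N$. It has two nodes $v^-,v^+$ for each $v\in V$, an arc $(v^-,v^+)$ for each vertex $v$, and an arc $(v^+,w^-)$ for each arc $(v,w)$. We identify the arcs of $D$ with the elements of $N$, so flows are vectors indexed by elements. Splitting destroys embeddings, but we never embed $D$.

A \emph{circulation} is a rational vector on the arcs of a digraph, with entries of any sign, whose net outflow is zero at every node. Fix a basis of the circulations of $D$ consisting of signed fundamental cycles. The \emph{signature} $\sigma(g)$ of $g\in\mathbb{Z}^{V\cup E}$ is the list of inner products of $g$ with the basis vectors. Signatures are additive, and $\sigma(g)=0$ means that $\ip{f}{g}=0$ for all circulations $f$.

A \emph{labeling} is a partition $\lambda=(S,C,T)$ of $V$, with empty parts allowed. It defines a potential $\pi$ on the nodes of $D$ by
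\[
(\pi(v^-),\pi(v^+))=\begin{cases}(1,1)&v\in S,\\(1,0)&v\in C,\\(0,0)&v\in T.\end{cases}
\]
For an arc $r=(x,y)$ of $D$ let $g^\lambda(r)=\pi(x)-\pi(y)$. Then $g^\lambda(r)=1$ exactly for the vertices in $C$ and the arcs from $S$ to $T$. For $Q\subseteq V\cup E$, let $g^\lambda_Q$ agree with $g^\lambda$ on $Q$ and vanish elsewhere, and put $\sigma^\lambda(Q)=\sigma(g^\lambda_Q)$. Since $g^\lambda$ is a potential difference, $\sigma^\lambda(V\cup E)=0$.

\begin{definition*}
A labeling is \emph{tame} if $G[T]$ is nonempty and connected and every vertex of $C$ has a neighbor in $T$. A list $\LL$ of signatures is \emph{complete} if, for every tame labeling $\lambda$, the set $V\cup E$ can be built from its singletons by repeatedly uniting two disjoint sets, so that every set $Q$ that occurs has $\sigma^\lambda(Q)\in\LL$.
\end{definition*}

The sets $Q$ may depend on $\lambda$, and the algorithm does not need to know them.

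\subsection{Interdiction with a complete list}

A \emph{certificate} is a sequence of entries. Each entry is an element $r$ marked \emph{removed}, \emph{kept}, \emph{reverse} or \emph{idle}, and an element may occur several times. The vector $g$ of the certificate is a sum over its entries, in which the four marks add $1$, $1$, $-1$ and $0$, respectively, to coordinate $r$. Its \emph{cost} is the sum of $c(r)$ over the removed entries, and its \emph{capacity} is the sum of $u(r)$ over the kept entries. Both must be finite. Its \emph{removed set} $R$ consists of the elements that have a removed entry, so $c(R)$ is at most the cost. Every flow $f'$ in $N-R$ is nonnegative and vanishes on $R$, and hence
\begin{equation}\label{eq:weak}
\ip{f'}{g}\le\text{capacity of the certificate}.
\end{equation}

A labeling $\lambda$ and a set $R$ define a \emph{canonical certificate} with one entry per element. An element $r$ with $g^\lambda(r)=1$ is marked removed if $r\in R$ and kept otherwise. It is marked reverse if $g^\lambda(r)=-1$ and idle if $g^\lambda(r)=0$. The vector of this certificate is $g^\lambda$.

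\begin{proposition}\label{prop:dp}
Given an $s$-$t$ network and a complete list $\LL$, an optimal interdiction set can be found in time $(n|\LL|)^{O(1)}(B+1)^2$. For $0<\varepsilon\le1$, a set $R$ with $c(R)\le B$ and $\nu(N-R)\le(1+\varepsilon)\nu_B(N)$ can be found in time $(n|\LL|/\varepsilon)^{O(1)}$.
\end{proposition}

\begin{proof}
Let $f$ be the incidence vector of a directed path from $s^-$ to $t^+$ in $D$. If there is no such path, the problem is trivial. Call a certificate \emph{valid} if $\sigma(g)=0$ and $\ip{f}{g}=1$.

Consider a valid certificate with removed set $R$, and let $f'$ be a maximum flow in $N-R$. Then $f'-\nu(N-R)f$ is a circulation, so $\ip{f'}{g}=\nu(N-R)$. By \eqref{eq:weak}, $\nu(N-R)$ is at most the capacity of the certificate.

Conversely, let $R^*$ be optimal. By the max-flow min-cut theorem there is a set $Y$ of elements with $u(Y)=\nu_B(N)$ such that $R^*\cup Y$ meets every $s$-$t$ path. It contains neither $s$ nor $t$. Let $T$ be the set of vertices that reach $t$ in $N-(R^*\cup Y)$. Let $C$ be the set of vertices in $R^*\cup Y$ that have a neighbor in $T$, and let $S$ be the rest. This labeling $\lambda$ is tame, $s\in S$ and $t\in T$. The tail of an arc from $S$ to $T$ is not in $R^*\cup Y$, so the arc itself is. Thus all elements with $g^\lambda(r)=1$ lie in $R^*\cup Y$. The canonical certificate of $\lambda$ and $R^*$ is therefore valid, has cost at most $B$ and has capacity at most $\nu_B(N)$.

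The \emph{state} of a certificate consists of its number of entries, its signature, the number $\ip{f}{g}$ and its cost. We use the states in
\[
[n]\times\LL\times\{-n,\dots,n\}\times\{0,\dots,B\}.
\]
For each state we store the certificate of least capacity found so far. We start with all single entries. For $j=2,\dots,n$ we then try all concatenations of two stored certificates with $j$ entries in total. This takes the claimed time.

States and capacities add under concatenation. Follow the unions that completeness provides for $\lambda$. By induction, for each set $Q$ that occurs, the table holds a certificate with the same state as the canonical certificate restricted to $Q$, and with no larger capacity. For $Q=V\cup E$ we obtain a valid certificate of cost at most $B$ and capacity at most $\nu_B(N)$. So the stored valid certificate of least capacity has an optimal removed set.

For the approximation, try all possibilities for the largest capacity $U$ in $Y$, with $U=0$ if $Y$ is empty. Forbid kept entries of capacity above $U$. If $U>0$, round each other capacity to $\lceil u(r)n/(\varepsilon U)\rceil$. Run the dynamic program with the rounded capacity, which is at most $n\lceil n/\varepsilon\rceil$, as the last coordinate of the state, and minimize the cost. Among the stored valid certificates of cost at most $B$, take one of least rounded capacity. For the right $U$, its true capacity is at most $u(Y)+\varepsilon U\le(1+\varepsilon)\nu_B(N)$.
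\end{proof}

\section{Complete lists for apex-minor-free networks}\label{sec:lists}

\subsection{Charts}

We put surfaces, vortices and apices into one form. Consider a tree decomposition of $G$. A \emph{piece} for a node is a graph $J$ on its bag that contains $G[V(J)]$ and in which the adhesion sets of the node are cliques. A path in $G$ that leaves the bag returns through the same adhesion set. Hence
\begin{equation}\label{eq:trace}
\text{if $G[W]$ is connected, then $J[W\cap V(J)]$ is connected or empty.}
\end{equation}

\begin{definition*}
A \emph{chart} of $J$ of genus $\gamma$ and width $w$ consists of a triangulation $M$ of genus at most $\gamma$, a vertex $z$ of $M$, a set $V_0\subseteq V(J)\cap V(M)$, and sets $\beta(p)\subseteq V(J)$ of size at most $w$ for $p\in V(M)$, such that the following hold.
\begin{itemize}
\item[(C1)] Every vertex, every edge and every adhesion set of $J$ is contained in some $\beta(p)$. For each $v\in V(J)$, the set $M_v=\{p\mid v\in\beta(p)\}$ is connected in $M$.
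\item[(C2)] $J[V_0]$ is a subgraph of $M$, and $\beta(v)=\{v\}$ for $v\in V_0$. If $v\in V_0$ has a $J$-neighbor outside $V_0$, then $v$ is within distance $4$ of $z$ in $M$.
\item[(C3)] Every $p\in V(M)\setminus V_0$ is within distance $4$ of $z$, or else $\beta(p)\subseteq V_0$ and $p$ is adjacent to all vertices of $\beta(p)$.
\end{itemize}
\end{definition*}

These conditions survive the addition of edges, and of vertices $p$ with $\beta(p)=\emptyset$. Such additions turn any embedded graph into a triangulation of no larger genus. So it suffices to construct an embedded graph $M$ with (C1)--(C3).

A graph is \emph{almost embedded} if it is the union of an embedded graph $J_0$ and pairwise disjoint graphs called \emph{vortices}, as follows. Each vortex meets $J_0$ in its \emph{boundary vertices} $v_1,\dots,v_\ell$. These lie in this order on the boundary of a closed disk that is otherwise disjoint from $J_0$, and the disks are disjoint. The vortex has a path decomposition with bags $B_1,\dots,B_\ell$ such that $v_j\in B_j$, and its \emph{depth} is $\max_j|B_j|$.

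\begin{theorem}[Dvo\v{r}\'ak and Thomas \cite{dt}]\label{thm:dt}
For every apex graph $F$ there is a constant $a$ such that every $F$-minor-free graph has a tree decomposition in which each node has a piece $J$ and a set $A\subseteq V(J)$ with these properties.
\begin{itemize}
\item[i)] $|A|\le a$, and $J-A$ is almost embedded in a surface of genus at most $a$, with at most $a$ vortices of depth at most $a$.
\item[ii)] Every triangle of the embedded part $J_0$ bounds a face that is a disk.
\item[iii)] All neighbors in $J$ of vertices of $A$ lie in $A$ or in vortices.
\end{itemize}
This structure can be found in polynomial time.
\end{theorem}

This is Theorem~12 of \cite{dt}, specialized to apex graphs, together with the algorithmic remark that follows it there.

\begin{proposition}\label{prop:chart}
Each piece in Theorem~\ref{thm:dt} has a chart whose genus and width are bounded in terms of $F$. It can be found in polynomial time.
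\end{proposition}

\begin{proof}
If $J_0$ has at most four vertices, then $J$ has bounded size. We take $V_0=\emptyset$, $\beta(z)=V(J)$ and all other sets empty. Otherwise $J_0$ contains no $K_4$, since the four triangles of a $K_4$ would bound faces covering the whole surface.

Let $Y$ consist of $A$ and all vertices of vortices. Let $Y'$ consist of $Y$ and its neighbors in $J$, and put $V_0=V(J)\setminus Y'$. By iii), every edge with an end outside $Y$ belongs to $J_0$.

We build $M$ from $J_0$. For each triangle $Q$ of $J-Y$, and then for each edge $Q$ of $J-Y$, add a vertex $p_Q$ adjacent to the vertices of $Q$. By ii) this creates no crossings. In the disk of each vortex, draw the path $v_1,\dots,v_\ell$ and a center adjacent to all $v_j$. Add $z$ and join it to all centers, using at most $a$ new handles.

Define preliminary sets by $\alpha(p_Q)=Q$, by $\alpha(v_j)=B_j\cup A$ for boundary vertices, by $\alpha(p)=A$ for $z$ and the centers, and by $\alpha(v)=\{v\}$ for the other vertices of $J_0$. Each set $M'_v=\{p\mid v\in\alpha(p)\}$ is nonempty and connected. For each edge $vv'$ of $J$, the sets $M'_v$ and $M'_{v'}$ intersect or are joined by an edge. For $v\in Y'$, the set $M'_v$ lies within distance $4$ of $z$, and it contains no vertex of $V_0$ and no $p_Q$ with $Q\subseteq V_0$.

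By i), all subgraphs of $J$ have bounded average degree. So we can order $Y'$ such that each vertex has a bounded number of later neighbors in $Y'$. Obtain $\beta(p)$ from $\alpha(p)$ by adding these later neighbors for each $v\in\alpha(p)\cap Y'$. The sets remain bounded. Each $M_v$ is connected, since it is the union of $M'_v$ and of sets $M'_{v'}$ for some neighbors $v'$ of $v$.

A clique of $J$ that meets $Y$ lies in $Y'$. If $v$ is its first vertex, it is contained in $\beta(p)$ for all $p\in M'_v$. Any other nonempty clique is a single vertex or one of the sets $Q$. This proves (C1). Boundary vertices are within distance $2$ of $z$, and the vertices of $Y'\setminus Y$ are within distance $3$. Conditions (C2) and (C3) follow.
\end{proof}

\subsection{Regions with few mixed edges}

Fix a chart and a labeling $(S,C,T)$. Give $p\in V(M)$ the color $1$ if $\beta(p)\subseteq S$, the color $0$ if $\emptyset\ne\beta(p)\subseteq T$, and the color $*$ otherwise. An edge of $M$ is \emph{plain} if both ends have color $0$ or both have color $1$. All other edges are \emph{mixed}. A \emph{region} is any set $X$ of faces of $M$. Its boundary $\partial X$ is the set of edges with exactly one side in $X$.

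\begin{proposition}\label{prop:regions}
If the labeling is tame, then the set of all faces can be built from single faces by repeatedly uniting two disjoint regions, so that every region that occurs has at most $k=45(\gamma+1)+3$ mixed boundary edges.
\end{proposition}

\begin{proof}
Give mixed edges length one and plain edges length zero. Distances in this proof refer to these lengths. We first find a vertex $y$ such that all of $V_0\cap(C\cup T)$ is within distance $5$ of $\{y,z\}$. Let $T_J=T\cap V(J)$.

Suppose that $T_J\ne\emptyset$. By \eqref{eq:trace}, $J[T_J]$ is connected. By (C2), the edges of $J[T_J\cap V_0]$ are plain edges of $M$. If $T_J\subseteq V_0$, choose $y\in T_J$, so that all of $T_J$ is at distance zero from $y$. Otherwise put $y=z$. Each component of $J[T_J\cap V_0]$ then has a $J$-neighbor outside $V_0$, and so lies within distance $4$ of $z$. Now let $v\in C\cap V_0$. Applying \eqref{eq:trace} to $T\cup\{v\}$ gives a $J$-neighbor of $v$ in $T_J$. If this neighbor is in $V_0$, then $v$ is within distance $5$ of $\{y,z\}$. If not, (C2) applies to $v$ itself.

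Suppose that $T_J=\emptyset$. Applying \eqref{eq:trace} to $T\cup\{v,v'\}$ shows that any two vertices $v,v'\in C\cap V_0$ are adjacent. Choose $y$ in $C\cap V_0$, or $y=z$ if this set is empty.

By (C3), every vertex of color $0$ or $*$ is within distance $6$ of $\{y,z\}$. From a vertex of color $1$, walk toward $z$ until the color changes or $z$ is reached. This shows that all vertices are within distance $7$ of $\{y,z\}$. As $M$ is connected, $y$ is within distance $15$ of $z$. Hence all vertices are within distance $22$ of $z$.

Let $\Theta$ be a shortest-path tree rooted at $z$. Each of its fundamental cycles has at most $45$ mixed edges. The edges outside $\Theta$ contain a spanning tree $\Theta^*$ of the dual graph. By Euler's formula, at most $\gamma$ edges are in neither tree. Root $\Theta^*$ at a leaf, so that each face has at most two children. Let $X_\tau$ consist of a face $\tau$ and its descendants. The set $\partial X_\tau$ has even degree at every vertex, and at most $\gamma+1$ of its edges are outside $\Theta$. It is therefore the sum modulo two of at most $\gamma+1$ fundamental cycles, and it has at most $45(\gamma+1)$ mixed edges.

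We build $X_\tau$ by uniting $\{\tau\}$ with the regions of its children, one after the other. The only intermediate region is a child's region together with $\tau$, and it has at most three further boundary edges.
\end{proof}

\subsection{Counting signatures}

Assume that every node of a tree decomposition of $G$ has a piece with a chart of genus $\gamma$ and width $w$, and that the total size of these data is polynomial in $n$. Root the decomposition. Assign each vertex to one node whose bag contains it, and each arc to one node whose bag contains both its ends. Let $Q_i$ be the set of elements assigned to node $i$ or to its descendants.

Fix a node $i$ with piece $J$ and chart $M$. Partition $V\cup E$ into \emph{packets}: the single elements assigned to $i$, the sets $Q_j$ for the children $j$ of $i$, and the \emph{outer packet} $(V\cup E)\setminus Q_i$. A packet \emph{touches} a vertex if it contains that vertex or an arc incident with it. A vertex outside $J$ is touched by only one packet. The vertices of $J$ touched by a given packet lie in a single vertex, edge or adhesion set, and hence in some $\beta(p)$.

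Place each packet in a face incident with such a vertex $p$. We can use distinct faces. If a face is already occupied, we insert a vertex of degree three with an empty set into it, which leaves two faces at each of its old corners. For a region $X$, let $Q(X)$ be the union of the packets placed in $X$.

\begin{proposition}\label{prop:count}
In time $3^{2kw}n^{O(k+\gamma)}$ one can compute a list $\LL_i$ that contains $\sigma^\lambda(Q(X))$ for every labeling $\lambda$ and every region $X$ with at most $k$ mixed boundary edges.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the dual graph of $M$, oriented arbitrarily, and identify its edges with those of $M$. Let $\varepsilon_X(e)$ be $1$ if the dual edge $e$ leaves $X$, $-1$ if it enters $X$, and $0$ otherwise.

Let $f$ be one of the basis circulations of $D$. We transfer it to $\Gamma$. For a node $x$ of $D$ and a face $\tau$, let $b_x(\tau)$ be the net outflow at $x$ of the restriction of $f$ to $Q(\{\tau\})$. Then
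\[
\sum_\tau b_x(\tau)=0\quad\text{for all }x,\qquad\qquad\sum_x b_x(\tau)=0\quad\text{for all }\tau.
\]
Let $x\in\{v^-,v^+\}$. If $v\notin V(J)$, only one packet touches $v$, so $b_x=0$, and we put $h_x=0$. If $v\in V(J)$, then $b_x$ is supported on faces with a corner in $M_v$. By (C1), these faces are connected in $\Gamma$ through edges that have an end in $M_v$. So there is a vector $h_x$, supported on such edges, whose net outflow at each face $\tau$ is $b_x(\tau)$. The sum $h=\sum_xh_x$ is a circulation of $\Gamma$. We compute these vectors once; they depend on neither $\lambda$ nor $X$.

For the potential $\pi$ of $\lambda$ we have
\[
\ip{f}{g^\lambda_{Q(X)}}=\sum_x\pi(x)\sum_{\tau\in X}b_x(\tau)=\sum_{e\in\partial X}\varepsilon_X(e)\sum_x\pi(x)h_x(e).
\]
For an edge $e=pp'$ of $M$, the last sum involves only copies of vertices in $\beta(p)\cup\beta(p')$. It is zero if both ends have color $0$, and it is $h(e)$ if both ends have color $1$. Let $\kappa$ agree with $\varepsilon_X$ on the edges with both ends of color $1$ and vanish elsewhere. Then
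\begin{equation}\label{eq:transfer}
\ip{f}{g^\lambda_{Q(X)}}=\ip{\kappa}{h}+\sum_{e\in\partial X\text{ mixed}}\varepsilon_X(e)\sum_x\pi(x)h_x(e).
\end{equation}

For $p\in V(M)$, let $Z_p$ be the circulation of $\Gamma$ that runs once around $p$. By Euler's formula, the circulations of $\Gamma$ form a space of dimension at most $|V(M)|-1+\gamma$. The vectors $Z_p$ have rank at least $|V(M)|-1$, because modulo two they are the rows of the incidence matrix of $M$. Choose at most $\gamma$ further signed cycles of $\Gamma$ that span the space together with the $Z_p$, and fix an expression of $h$ in this spanning set. Then $\ip{\kappa}{h}$ is determined by the inner products of $\kappa$ with the spanning set.

If $p$ is not an end of a mixed edge of $\partial X$, then $\ip{\kappa}{Z_p}=0$. Indeed, if $p$ has color $1$, then $\kappa$ and $\varepsilon_X$ agree on all edges at $p$, and $\ip{\varepsilon_X}{Z_p}=0$ since $Z_p$ is a circulation. If $p$ has another color, then $\kappa$ vanishes on all edges at $p$.

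Thus \eqref{eq:transfer} is determined, for all basis circulations $f$ at once, by the following data:
\begin{itemize}
\item the at most $k$ mixed edges of $\partial X$, with their signs $\varepsilon_X(e)$;
\item the labels of the at most $2kw$ vertices in the sets $\beta(p)$ at their ends;
\item at most $2k+\gamma$ inner products with $\kappa$, each an integer of absolute value at most $|E(M)|$.
\end{itemize}
We enumerate all choices of these data and list the resulting vectors.
\end{proof}

\begin{proposition}\label{prop:list}
Under the assumption of this subsection, a complete list can be computed in time $(2^wn)^{O(\gamma+1)}$.
\end{proposition}

\begin{proof}
Take $k$ from Proposition~\ref{prop:regions}. Let $\LL$ consist of all differences of two members of the same list $\LL_i$. The empty region shows that $0\in\LL_i$, so $\LL_i\subseteq\LL$.

Fix a tame labeling and a node $i$. Proposition~\ref{prop:regions} builds $V\cup E$ from the packets of $i$ through sets $Q(X)$ with signatures in $\LL_i$. The outer packet is the content of a single face, so its signature is also in $\LL_i$. Delete the outer packet from all these sets and ignore empty sets. This builds $Q_i$ from single elements and the sets $Q_j$ of the children, through sets with signatures in $\LL$. Doing so from the leaves to the root builds $V\cup E$ from its singletons.
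\end{proof}

\subsection{The main theorems}

Theorem~\ref{thm:dt} and Propositions~\ref{prop:chart} and~\ref{prop:list} give a complete list of polynomial size for every network that excludes a fixed apex minor. Proposition~\ref{prop:dp} then yields our main algorithmic result.

\begin{theorem}\label{thm:main}
For every apex graph $F$ there is a constant $c_F$ such that the interdiction problem on directed $F$-minor-free $s$-$t$ networks, with arc and vertex removals and with arc and vertex capacities, can be solved in time $O(n^{c_F}(B+1)^2)$. The problem also has a fully polynomial approximation scheme that respects the budget.
\end{theorem}

\begin{theorem}\label{thm:dichotomy}
Let $\mathcal{G}$ be a minor-closed class of graphs. Consider the interdiction problem on networks with many terminals whose closures lie in $\mathcal{G}$.
\begin{itemize}
\item[i)] If $\mathcal{G}$ omits an apex graph, the problem has a pseudo-polynomial algorithm and a fully polynomial approximation scheme.
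\item[ii)] Otherwise it has neither, unless $\mathrm{FPT}=\mathrm{W[1]}$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $F\notin\mathcal{G}$ and let $F-v$ be planar. Glue three copies of $F$ at $v$ to obtain an apex graph $F'$. Let $G'$ be the underlying graph of the $s$-$t$ network associated with the input. Identifying $s$ and $t$ in $G'$ gives the closure. Suppose that $G'$ has an $F'$-minor. The branch sets of one of the three copies of $F-v$ avoid both $s$ and $t$. Together with the branch set of $v$ they form an $F$-minor that survives the identification, a contradiction. So Theorem~\ref{thm:main} applies to $G'$, which proves i).

The closure of a planar network is an apex graph, so ii) follows from Theorem~\ref{thm:hard}. An approximation scheme would solve those instances exactly, as their flow values are polynomially bounded integers.
\end{proof}

For embedded networks we get an explicit exponent, and the structure theorem is not needed.

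\begin{corollary}
Let a network be given with an embedding of genus $\gamma$ in which all terminals lie on $\ell\ge1$ faces. Then the interdiction problem can be solved in time $n^{O(\gamma+\ell)}(B+1)^2$. In particular, an $s$-$t$ network drawn in the plane with $\gamma$ crossings can be handled in time $n^{O(\gamma+1)}(B+1)^2$.
\end{corollary}

\begin{proof}
The closure embeds with genus at most $\gamma+2\ell$. Call its new vertex $z$. Use a single bag, with the graph $G'$ above as its piece. Put $V_0=V$ and $\beta(z)=\{s,t\}$. For each edge $Q$ of $G'$, add a vertex $p_Q$ with $\beta(p_Q)=Q$, adjacent to the ends of $Q$, where $z$ stands for $s$ and $t$. This gives a chart of width two, and Propositions~\ref{prop:list} and~\ref{prop:dp} apply. For the last claim, replace each crossing by a crosscap.
\end{proof}

\section{Network flow security}\label{sec:security}

\subsection{Balanced networks without vertex capacities}

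As in \cite{mn,zenklusen}, balance lets us replace supplies and demands by one fixed vector on the arcs. So no supersource or supersink is needed, and the terminals may lie anywhere.

\begin{theorem}\label{thm:security}
Let $F$ be an apex graph. On $F$-minor-free networks in which all vertices have infinite capacity, Problem~\ref{prob:sec} with arc and vertex removals can be solved in time $O(n^{c_F}(B+1)^2)$ for a constant $c_F$.
\end{theorem}

\begin{proof}
Let $f$ be a saturating flow, viewed as a vector on the arcs of $D$. The \emph{slack} of a certificate is its capacity minus $\ip{f}{g}$.

Suppose that a certificate with removed set $R$ has signature zero and negative slack. If $N-R$ had a saturating flow $f'$, then $f-f'$ would be a circulation, since $d(V)=0$ forces both flows to use all supplies. Then $\ip{f'}{g}=\ip{f}{g}$, which contradicts \eqref{eq:weak}.

Conversely, suppose that $c(R)\le B$ and that $N-R$ has no saturating flow. By the max-flow min-cut theorem, there is a set $T\subseteq V\setminus R$ such that $d(T)$ exceeds the capacity of the arcs of $N-R$ entering $T$. Both quantities are additive over the components of $G[T]$, so we may assume that $G[T]$ is connected. Let $C$ be the set of vertices in $R$ with a neighbor in $T$, and let $S$ be the rest. This labeling $\lambda$ is tame. As $C$ contains no terminal, $\ip{f}{g^\lambda}=-d(S)=d(T)$. The kept entries of the canonical certificate of $\lambda$ and $R$ are arcs of $N-R$ entering $T$. So this certificate has signature zero, cost at most $B$ and negative slack.

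Slack is additive. We compute a complete list for $N$ and run the dynamic program of Proposition~\ref{prop:dp}, omitting $\ip{f}{g}$ from the state and minimizing the slack. The answer is yes exactly when it stores a certificate with signature zero and negative slack.
\end{proof}

\subsection{Vertex capacities}

It is remarked in \cite[Section~5 of the arXiv version]{zenklusen} that vertex capacities can also be added to the planar security algorithm. Unless $\mathrm{FPT}=\mathrm{W[1]}$, this is not so, and the hypothesis in Theorem~\ref{thm:security} is necessary.

\begin{theorem}\label{thm:sechard}
With vertex capacities, Problem~\ref{prob:sec} is W[1]-hard with parameter $B$ on planar networks, even if only arcs are removable and all finite numbers are polynomially bounded.
\end{theorem}

\begin{proof}
Take an instance $(N,B,K)$ from the proof of Theorem~\ref{thm:hard} and put $\Delta=K+1$. Note that $1\le\Delta\le\Lambda mB=\nu(N)$. For each source $v$, add a pendant vertex $v'$ and an arc $(v',v)$ of capacity $-d(v)$. For each sink $v$, add a pendant vertex $v'$ and an arc $(v,v')$ of capacity $d(v)$. All arcs so far have \emph{rank} $1$. Add a vertex $s$ with arcs of rank $2$ to the vertices $v'$ of the sources. Add a vertex $t$ with arcs of rank $0$ from the vertices $v'$ of the sinks. Arcs of rank $0$ and $2$ have capacity $\Delta$, and all new elements are unremovable. In this $s$-$t$ network $N'$, we have $\nu(N'-R)<\Delta$ if and only if $\nu(N-R)\le K$.

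Draw $N'$ with polynomially many simple crossings, all between arcs of different ranks. For example, draw the arcs of rank $1$ as noncrossing polygonal lines, and draw the others as segments from generic points $s$ and $t$.

At each crossing, cut a short part out of both arcs. The arc of higher rank now stops at a new vertex $a_1$ and continues from a new vertex $a_2$. The arc of lower rank stops at $b_1$ and continues from $b_2$. Put a vertex $o$ at the crossing, and add arcs $(a_1,o)$, $(a_2,o)$, $(o,b_1)$ and $(o,b_2)$. These arcs and the vertex $o$ have capacity $2\Delta$. Every segment of an arc of $N'$ inherits its capacity, and the first segment also inherits its cost. Everything else is unremovable. The sources are $s$ and all vertices $a_1,a_2$, with supply $\Delta$ each. The sinks are $t$ and all vertices $b_1,b_2$, with demand $\Delta$ each. Call this planar network $N''$. We claim that $N''-R$ has a saturating flow if and only if $\nu(N'-R)\ge\Delta$. The case $R=\emptyset$ shows that $N''$ is balanced, so the claim proves the theorem.

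Take an acyclic flow of value $\Delta$ in $N'-R$. It sends at most $\Delta$ along each arc. Copy it to the segments. At a crossing where the higher arc carries $y$ and the lower arc carries $y'$, send $\Delta+y$, $\Delta-y$, $\Delta-y'$ and $\Delta+y'$ along the four new arcs, in the order listed. The result is a saturating flow.

Conversely, let $X$ be the source side of an $s$-$t$ cut in $N'-R$ of capacity less than $\Delta$. It contains the heads of all arcs of rank $2$, and it does not contain the head $t$ of the arcs of rank $0$. Add each vertex $a_1,a_2,b_1,b_2$ to $X$ if the head of its original arc is in $X$. Then only first segments leave $X$, and their total capacity in $N''-R$ is less than $\Delta$. By the ranks, $b_1,b_2\in X$ implies $a_1,a_2\in X$ at every crossing. Add $o$ to $X$ when all four are in $X$. Let $j$ be the number of crossings with $a_1,a_2\in X$ and $b_1,b_2\notin X$. The net supply of $X$ is $\Delta+2\Delta j$. Less than $\Delta$ can leave $X$ along segments, and at most $2\Delta$ can leave through each of these $j$ vertices $o$. So no saturating flow exists.
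\end{proof}

\section{Conclusions}

Pseudo-polynomial interdiction, with vertex removals and vertex capacities, extends from planar $s$-$t$ networks to every class that excludes an apex minor. When networks are classified by their closures, no further minor-closed class has such an algorithm unless $\mathrm{FPT}=\mathrm{W[1]}$.

Three questions are not settled here. First, the budget in Theorem~\ref{thm:hard} is exponential in the parameter of the source problem, so the theorem does not prove strong NP-hardness. Second, $s$-$t$ networks can be classified by their underlying graphs instead of their closures. Our algorithm then covers the classes that omit an apex graph, and our lower bound covers those that contain all planar graphs with two added vertices. The basic case in between is that of planar networks with many sources and a single sink. Third, we do not know whether the exponent of $n$ must grow with the genus for directed networks.

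\end{document}
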